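\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbG}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fg}{\mathfrak g}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\se}{{\mathfrak s,\mathfrak e}}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Cohomological Hall algebras and Yangians]{Cohomological Hall algebras and Yangians: an elementary proof}
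\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Yang and Zhao that the extended spherical preprojective cohomological Hall algebra (CoHA) of a quiver is a bialgebra, and that for the additive group its reduced Drinfeld double is a quotient of the Yangian, equal to the Yangian in finite type. The isomorphism comes from the representation theory of $\mathfrak{sl}_2$: a lowest element of the kernel would have antidominant weight. No quiver varieties, PBW theorem, classical limit or ad\`eles are needed.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we reprove by elementary means the two main theorems of Yang and Zhao \cite{YZ2}. The first puts a comultiplication on a cohomological Hall algebra, and the second compares its Drinfeld double with the Yangian.

Let $Q$ be a finite quiver, and let $\bbG$ be a one-dimensional affine algebraic group or formal group. Write $\underline\calP^\se$ for the extended spherical preprojective CoHA of \cite{YZ1}, modulo torsion over the equivariant parameters $t_1,t_2$. It is a shuffle algebra, and as in \cite{YZ2} we work with it in that form; the definitions are in \S~\ref{sec:shuffle}. In \S~\ref{sec:coprod}, we prove the first theorem.

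\begin{thm}[Yang--Zhao]\label{thm:A}
For all $Q$ and $\bbG$, formula \eqref{eq:Delta} defines a coassociative and counital algebra homomorphism $\Delta:\underline\calP^\se\to\underline\calP^\se\widehat\otimes\,\underline\calP^\se$.
\end{thm}

In \S~\ref{sec:double}, we take $\bbG=\bbG_a$ and $t_1=t_2=\hbar/2$, and construct the reduced Drinfeld double $\overline D(\underline\calP^\se)$. In \S~\ref{sec:Yangian}, we compare it with the Yangian $Y_\hbar(\fg_Q)$ of the Kac--Moody algebra of $Q$.

\begin{thm}[Yang--Zhao]\label{thm:B}
If $Q$ has no edge-loops, there is a surjective homomorphism of $\C[\hbar]$-algebras $Y_\hbar(\fg_Q)\to\overline D(\underline\calP^\se)$ which carries the Drinfeld comultiplication to the comultiplication of the double. It is bijective if $Q$ is of finite type.
\end{thm}

For Theorem~\ref{thm:A} the gain is modest: we factor $\Delta$ into three evident homomorphisms, so that no double sums have to be compared. The real simplification is in Theorem~\ref{thm:B}. A single explicit module shows that the relations of the positive half are stable under commutators with the negative generators. This yields the double. It also shows that a relation of lowest degree which failed in the Yangian would be a lowest weight vector for each simple $\mathfrak{sl}_2$. Its degree $v\ne0$ would then satisfy $(v,v)\le0$, which is impossible in finite type.

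In \cite{YZ2}, the double is built from a pairing on an ad\`ele version of the shuffle algebra, and the Serre relations and the injectivity are imported from \cite[Theorem~D]{YZ1}. There they rest on a symmetric polynomial identity and on the action on quiver varieties. Other proofs of injectivity go through the classical limit and Enriquez's results on current algebras \cite{E,YZ3}, or through PBW bases and specialization maps, type by type \cite{T,HT}; see also \cite{NT} for quantum loop algebras. Jindal, Kaubrys and Latyntsev \cite{JKL} recently obtained the comultiplication from a vertex coproduct on critical CoHAs, related to the localized coproduct of Davison \cite{Da}. They take the algebra isomorphism with the Yangian as known. None of these results is used below.

Several of our tools are borrowed. The formula for $\Delta$ is that of \cite{YZ2}. Changing a shuffle kernel by a symmetric factor is standard; see for instance \cite[\S~1.2]{YZ3}. Our module is a variant of the shuffle realization of Verma modules of Negu\c t \cite[\S~4.2]{N}. The lowest weight argument is modelled on the proofs of Serre's theorem and of the Gabber--Kac theorem \cite[\S~9.11]{K}. What we add is the observation that it can be run inside the Yangian itself, over $\C[\hbar]$, before anything is known about the size of the Yangian.

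Two conventions should be pointed out. First, $\Delta$ has poles. We prove Theorem~\ref{thm:A} for its summed, rational form, from which the series forms follow by expansion (Remark~\ref{rmk:series}). For the Yangian we expand with a spectral parameter, as in \cite{GTL,GTLW}. Second, the reduced double is determined by its triangular decomposition and by the pairing between generators, and we prove its existence directly from these data. The non-degeneracy of the ad\`ele pairing, an auxiliary result of \cite{YZ2}, is neither used nor reproved.

\section{The shuffle algebra}\label{sec:shuffle}
In this section, we set up the shuffle algebra and its tensor powers in terms of functions on finite coloured sets.

\subsection{Coloured variables}
Let $R$ be a commutative ring of characteristic zero, and $\bbG$ a connected one-dimensional affine algebraic group or a one-dimensional formal group over $R$. We write $\bbG$ additively and fix a local uniformizer $\fl$ at the identity. The ground ring $\kk$ is the coordinate ring of $\bbG^2$, with coordinates $t_1,t_2$, or a specialization of it.

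Let $I$ be a finite set. A \emph{variable} is the coordinate on a copy of $\bbG$, together with a colour in $I$. For a finite set $X$ of variables, let $\calO(X)$ be the coordinate ring of $\bbG^X$ over $\kk$, and $K(X)$ its total ring of fractions. If $x\ne y$ and $t\in\Z t_1+\Z t_2$, then $\fl(x-y+t)$ is invertible in $K(X)$, because an automorphism of $\bbG^X$ takes it to $\fl(x)$.

\subsection{The shuffle algebra of a kernel}
A \emph{kernel} is an invertible element $\zeta(x|y)\in K(\{x,y\})$ for each ordered pair of colours. Any function of one or two variables is extended to sets multiplicatively; thus $\zeta(A|B)=\prod_{x\in A,\,y\in B}\zeta(x|y)$. We put
\[\Phi(x|y)=\zeta(x|y)/\zeta(y|x).\]
A \emph{symmetric family} $P$ consists of elements $P(X)\in K(X)$, compatible with colour-preserving bijections and zero for large $X$. Such families form an associative algebra $\calS(\zeta)$ under
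\[(P\star G)(X)=\sum_{X=A\sqcup B}P(A)\,G(B)\,\zeta(A|B).\]
It is graded by the vector $v\in\N^I$ which counts the variables of each colour. We write $e_i$ for the basis vectors of $\N^I$. For functions $f_1,\dots,f_n$ of one variable each,
\begin{equation}\label{eq:word}
(f_1\star\dots\star f_n)(X)=\sum\ \prod_a f_a(x_a)\prod_{a<b}\zeta(x_a|x_b),
\end{equation}
where the sum is over the enumerations $(x_1,\dots,x_n)$ of $X$ with the appropriate colours.

\begin{lemma}\label{lem:gauge}
Let $\gamma$ be a kernel with $\gamma(x|y)=\gamma(y|x)$. Multiplication by $\Gamma(X)=\prod_{\{x,y\}\subset X}\gamma(x|y)$ is an algebra isomorphism $\calS(\zeta)\to\calS(\zeta\gamma)$.
\end{lemma}
\begin{proof}
We have $\Gamma(A\sqcup B)=\Gamma(A)\Gamma(B)\gamma(A|B)$.
\end{proof}

Now let $Q$ have vertex set $I$ and $a_{ij}$ arrows from $i$ to $j$. Each arrow $h$ and its reverse $h^*$ carry integer weights $m_h,m_{h^*}$. For $x$ of colour $i$ and $y$ of colour $j$, the kernel of $Q$ is
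\[
\zeta_Q(x|y)=(-1)^{\delta_{ij}+a_{ji}}\left(\frac{\fl(x-y+t_1+t_2)}{\fl(y-x)}\right)^{\delta_{ij}}
\prod_{h:i\to j}\fl(y-x+m_ht_1)\prod_{h:j\to i}\fl(y-x+m_{h^*}t_2).
\]
This is the factor $\operatorname{fac}$ of \cite{YZ2} times the sign from the Euler form. We keep this sign inside the kernel in all formulas, including those for $\Phi$ and $\Delta$. The \emph{spherical shuffle algebra} $\SH^+\subset\calS(\zeta_Q)$ is generated by the regular functions of one variable.

\subsection{The extended algebra and its tensor powers}
Fix any finite set $W$ of auxiliary variables, and let all functions depend on them as parameters. The extended algebra is obtained by adjoining commuting invertible symbols $H(w)$, $w\in W$, with
\begin{equation}\label{eq:HP}
H(w)\star P\star H(w)^{-1}=\Phi(w|X)P.
\end{equation}
We write $H_i(w)$ to display the colour of $w$.

In a tensor power, the series $H$ of one factor will be evaluated at the variables of later factors. So let $\calS_n$ consist of the symmetric families $P(X_1,\dots,X_n)$ of Laurent polynomials over $K(W\sqcup X_1\sqcup\dots\sqcup X_n)$ in symbols $H^{(a)}(w)$, where $1\le a\le n$ and $w\in W\sqcup X_{a+1}\sqcup\dots\sqcup X_n$. We regard $H^{(a)}$ as standing at the left of the $a$-th factor. The product dictated by \eqref{eq:HP} is
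\begin{equation}\label{eq:product}
(P\star G)(X_1,\dots,X_n)=\sum_{X_a=A_a\sqcup B_a}P(A_1,\dots,A_n)\,G(B_1,\dots,B_n)^A\prod_a\zeta(A_a|B_a),
\end{equation}
where the superscript $A$ denotes the substitution $H^{(a)}(w)\mapsto H^{(a)}(w)/\Phi(w|A_a)$. The product is associative, since composing two such substitutions corresponds to disjoint union.

For $\zeta=\zeta_Q$, let $\SH^\se\subset\calS_1$ be generated by $\SH^+$ and the $H(w)^{\pm1}$. The completed tensor square $\SH^\se\widehat\otimes\,\SH^\se\subset\calS_2$ is obtained by adjoining to the two copies of $\SH^\se$ the elements $H(x)\otimes f(x)$, with $f\in\calO(\{x\})$.

\begin{remark}\label{rmk:series}
The $H_i(w)$ are the generating series of the Cartan algebra $\SH^0$. One passes to coefficients by expanding $H$ and $\Phi$. An expansion is a ring homomorphism, so it preserves every identity proved in $\calS_n$. For general $\bbG$, the choice in \cite{YZ2} is $H_i(w)=\sum_{n\ge0}H_{i,n}\fl(w)^n$. (The function $\Phi(w|x)$ is a power series in $\fl(w),\fl(x)$ once $\fl(t_1+t_2)$, $\fl(m_ht_1)$ and $\fl(m_{h^*}t_2)$ are inverted.) The adjoined elements then become the $\fl(x)$-adically convergent sums $\sum_nH_{i,n}\otimes\fl(x)^nf(x)$ of ordinary tensors. For the Yangian one expands at infinity, as in \S~\ref{sec:double}.
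\end{remark}

\subsection{Relation with the CoHA}
When $\bbG$ comes from an oriented cohomology theory, the homomorphism from the preprojective CoHA to the shuffle algebra in \cite[Theorem~C]{YZ1} induces an isomorphism $\underline\calP^\se\cong\SH^\se$. As in \cite{YZ2}, this serves only to phrase Theorems~\ref{thm:A} and~\ref{thm:B} in terms of the CoHA. All the proofs concern $\SH^\se$.

\section{The comultiplication}\label{sec:coprod}
In this section, $\zeta$ is an arbitrary kernel. In $\calS_2$ we write $X',X'',H',H''$ for $X_1,X_2,H^{(1)},H^{(2)}$.

\subsection{The formula}
Define $\Delta:\calS_1\to\calS_2$ by
\begin{equation}\label{eq:Delta}
(\Delta P)(X',X'')=\frac{H'(X'')}{\zeta(X''|X')}\;P(X'\sqcup X'')\Big|_{H(w)\mapsto H'(w)H''(w)}.
\end{equation}
The same formula, applied in one factor, defines $\Delta\otimes\id$ and $\id\otimes\Delta$ as maps $\calS_2\to\calS_3$. The counit $\epsilon$ sets $X=\emptyset$ and $H=1$ in the factor to which it is applied.

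\begin{theorem}\label{thm:coprod}
The map $\Delta$ is a coassociative algebra homomorphism with counit $\epsilon$.
\end{theorem}

On the generators of $\SH^\se$, formula \eqref{eq:Delta} reads
\begin{equation}\label{eq:Deltagen}
\Delta H(w)=H(w)\otimes H(w),\qquad \Delta f(x)=f(x)\otimes1+H(x)\otimes f(x).
\end{equation}
Being multiplicative, $\Delta$ therefore maps $\SH^\se$ into $\SH^\se\widehat\otimes\,\SH^\se$. Thus Theorem~\ref{thm:coprod} implies Theorem~\ref{thm:A}.

\subsection{Proof of Theorem~\ref{thm:coprod}}
Regard $(X',X'')$ as one set, coloured by two copies of $I$. On families free of the symbols $H$, the map $\Delta$ is the composite of three homomorphisms.
\begin{enumerate}
\item The map $P\mapsto P(X'\sqcup X'')$ is tautologically a homomorphism to the shuffle algebra on the doubled set of colours, whose kernel is $\zeta$ with the primes ignored.
\item Division by $\zeta(X''|X')$ is the isomorphism of Lemma~\ref{lem:gauge}, with $\gamma(x'|y'')=\gamma(y''|x')=\zeta(y''|x')^{-1}$ and $\gamma=1$ within each copy. The new kernel is
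\[\eta(A|B)=\zeta(A'|B')\,\zeta(A''|B'')/\Phi(B''|A').\]
\item Multiplication by $H'(X'')$ is a homomorphism $\calS(\eta)\to\calS_2$. This is \eqref{eq:product}, since $H'(B'')^A=H'(B'')/\Phi(B''|A')$.
\end{enumerate}
Conjugation by $H'(w)H''(w)$ multiplies $\Delta P$ by $\Phi(w|X')\Phi(w|X'')=\Phi(w|X'\sqcup X'')$. So $\Delta$ respects \eqref{eq:HP}, and is multiplicative on all of $\calS_1$.

Both $(\Delta\otimes\id)\Delta P$ and $(\id\otimes\Delta)\Delta P$ are equal to
\[\prod_{1\le a<b\le3}\frac{H^{(a)}(X_b)}{\zeta(X_b|X_a)}\cdot P(X_1\sqcup X_2\sqcup X_3)\Big|_{H\mapsto H^{(1)}H^{(2)}H^{(3)}}.\]
The counit identities are read off from \eqref{eq:Delta}.\qed

\section{The Drinfeld double}\label{sec:double}
From now on $\bbG=\bbG_a$, $\fl(x)=x$, $t_1=t_2=\hbar/2$ and $\kk=\C[\hbar]$. Tensor products are over $\kk$. The quiver has no edge-loops, its Cartan matrix is $c_{ij}=2\delta_{ij}-a_{ij}-a_{ji}$, and $d_{ij}=c_{ij}\hbar/2$. The weights are those used for the Yangian in \cite{YZ2}: for $i\neq j$, the $a=-c_{ij}$ arrows from $i$ to $j$ in the doubled quiver have weights $a,a-2,\dots,2-a$. We write $\Res$ for the coefficient of $z^{-1}$ in the expansion at $z=\infty$.

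\subsection{The reduced double}
For $i\ne j$ we have $\zeta_Q(x|y)=(-1)^{a_{ji}}\prod_{p=1}^a\big(y-x+(a+2-2p)\hbar/2\big)$, and the quotient defining $\Phi$ telescopes. For all $i,j$ the result is
\[\Phi(x|y)=\frac{x-y+d_{ij}}{x-y-d_{ij}}=\frac{\zeta(x|y)}{\zeta(y|x)},\qquad\text{where}\quad\zeta(x|y):=\frac{x-y+d_{ij}}{x-y}.\]
So $\zeta/\zeta_Q$ is symmetric, and by Lemma~\ref{lem:gauge} we may replace $\zeta_Q$ by $\zeta$. This changes neither the generators of $\SH^+$ nor \eqref{eq:HP} and \eqref{eq:Deltagen}.

Let $\SH^0=\kk[\xi_{i,r}:i\in I,\,r\ge0]$ and $H_i(z)=1+\hbar\sum_r\xi_{i,r}z^{-r-1}$. The extended spherical algebra is now $B^+=\SH^+\otimes\SH^0$, with the commutation rule \eqref{eq:HP} expanded at infinity. The rule makes sense over $\kk$: the coefficients of $(\Phi(z|X)-1)/\hbar$ are symmetric polynomials, and multiplication by these preserves $\SH^+$ by \eqref{eq:word}. Let $B^-=\SH^0\otimes\SH^-$ be the opposite algebra. A polynomial $\varphi(x)$ in a variable of colour $i$ gives elements $E_i[\varphi]\in\SH^+$ and $F_i[\varphi]\in\SH^-$, which satisfy
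\begin{equation}\label{eq:conj}
H_i(z)E_j[\varphi]=E_j[\Phi(z|x)\varphi]\,H_i(z),\qquad H_i(z)F_j[\varphi]=F_j[\Phi(z|x)^{-1}\varphi]\,H_i(z).
\end{equation}

The double in \cite{YZ2} is the tensor product of two copies of $B^+$, the second with the opposite comultiplication. They commute by Drinfeld's rule $\sum a_1^-b_2^+(a_2,b_1)=\sum b_1^+a_2^-(b_2,a_1)$. The pairing vanishes between different degrees, satisfies $(1,H_i(z))=1$, and in degree $e_i$ is $(a,b)=\kappa\Res a(z)b(-z)$. We normalize the constant by $\kappa=-1/(2\hbar)$; in \cite{YZ2} the series $H_i$ is rescaled instead. For $a,b$ of degrees $e_j,e_i$, formula \eqref{eq:Deltagen} leaves two terms on each side of the rule, which becomes
\begin{align*}
[b^+,a^-]&=\delta_{ij}\,\kappa\Res\big(H_i^-(z)a(z)b(-z)-H_i^+(z)b(z)a(-z)\big)\\
&=\frac{\delta_{ij}}{2\hbar}\Res\big(H_i^+(z)+H_i^-(-z)\big)\,b(z)\,a(-z).
\end{align*}
The reduced double is the quotient by $H_i^+(z)=H_i^-(-z)$. Since $\zeta(-x|-y)=\zeta(y|x)$, changing the sign of all variables identifies the second copy with $B^-$. So the reduced double is a $\kk$-algebra $D$ with the following properties.
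\begin{itemize}
\item[(D1)] It contains $B^+$ and $B^-$ as subalgebras sharing $\SH^0$, and the multiplication map $\SH^+\otimes\SH^0\otimes\SH^-\to D$ is bijective.
\item[(D2)] $[E_i[\varphi],F_j[\psi]]=\delta_{ij}\,\hbar^{-1}\Res\varphi(z)\psi(z)H_i(z)$.
\end{itemize}

\begin{theorem}\label{thm:double}
There is a unique algebra $D$ satisfying \textup{(D1)} and \textup{(D2)}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:double}}
Let $U$ be the $\kk$-algebra with generators $E_{i,r},F_{i,r},\xi_{i,r}$, for $i\in I$ and $r\ge0$, and the following relations. Here $\{a,b\}=ab+ba$, and $x^+,x^-$ stand for $E,F$.
\begin{itemize}
\item[(Y1)] $[\xi_{i,r},\xi_{j,p}]=0$.
\item[(Y2)] $[\xi_{i,0},x^\pm_{j,p}]=\pm c_{ij}x^\pm_{j,p}$, and $[\xi_{i,r+1},x^\pm_{j,p}]-[\xi_{i,r},x^\pm_{j,p+1}]=\pm d_{ij}\{\xi_{i,r},x^\pm_{j,p}\}$.
\item[(Y3)] $[E_{i,r},F_{j,p}]=\delta_{ij}\xi_{i,r+p}$.
\end{itemize}
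We write $E_i[x^r]=E_{i,r}$ and $F_i[x^r]=F_{i,r}$, so that (Y3) is (D2). In an algebra without $\hbar$-torsion, \eqref{eq:conj} implies (Y2): take $\varphi=(z-x\mp d_{ij})x^p$ and compare coefficients.

The algebra $U$ is $\Z^I$-graded, and has an anti-involution $\omega$ which fixes $\xi_{i,r}$ and exchanges $E_{i,r}$ with $F_{i,r}$. Let $U^+,U^0,U^-$ be the subalgebras generated by the $E$'s, the $\xi$'s and the $F$'s. By induction on $r$, (Y2) gives $[\xi_{i,r},E_{j,p}]\in\sum_nE_{j,n}U^0$. Together with (Y3) and $\omega$, this yields
\begin{equation}\label{eq:straighten}
[\xi_{i,r},U^+_v]\subset U^+_vU^0,\qquad[F_{i,r},U_v^+]\subset U^+_{v-e_i}U^0,\qquad U=U^+U^0U^-.
\end{equation}

Let $M=\calS(\zeta)\otimes B^-$, with no auxiliary variables. Its elements are symmetric families $P(X)\in K(X)\otimes B^-$. A dot will denote left multiplication on the factor $B^-$.

\begin{lemma}\label{lem:module}
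The algebra $U$ acts on $M$ by the following formulas, in which $z$ has colour $i$:
\begin{align*}
E_i[\varphi]P&=\varphi\star P,\\
(H_i(z)P)(X)&=\Phi(z|X)\,H_i(z)\cdot P(X),\\
(F_i[\psi]P)(X)&=F_i[\psi]\cdot P(X)-\frac1\hbar\Res\ \psi(z)\,H_i(z)\cdot\frac{P(X\sqcup z)}{\zeta(X|z)}.
\end{align*}
\end{lemma}
The last term is the component of $\Delta P$ with one variable in the second factor, paired with $\psi$.
\begin{proof}
The operators $H_i(z)$ commute. The relations \eqref{eq:conj} hold for $E$, and for each of the two terms of $F$, because $\Phi(w|X\sqcup z)=\Phi(w|X)\Phi(w|z)$. For (Y3), let $z$ have colour $j$, and let $x$ run over the variables of colour $i$ in $X$. Then
\[
\frac{(\varphi\star P)(X\sqcup z)}{\zeta(X|z)}=\sum_x\varphi(x)\,\zeta(x|X\setminus x)\,\frac{P((X\setminus x)\sqcup z)}{\zeta(X\setminus x\,|\,z)}+\delta_{ij}\,\varphi(z)\Phi(z|X)P(X),
\]
since the factors $\zeta(x|z)$ cancel. Multiply by $-\hbar^{-1}\psi(z)H_j(z)$ and take the residue. The first term of $F_j[\psi]$ commutes with $E_i[\varphi]$, so we get
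$F_j[\psi]E_i[\varphi]=E_i[\varphi]F_j[\psi]-\delta_{ij}\hbar^{-1}\Res\varphi(z)\psi(z)H_i(z)$ on $M$.
\end{proof}

Put $\vac=1\otimes1\in M$. An element $u\in U^+$ acts on $M$ as left multiplication by an element $\bar u\in\SH^+$. For $b\in U^0U^-$ we have $b\vac=1\otimes\bar b$ with $\bar b\in B^-$. Both bars are surjective homomorphisms, which send each generator to its namesake. Let $J^\pm$ be the kernel of $U^\pm\to\SH^\pm$. These ideals are graded, $J_0^\pm=0$, and $J^-=\omega(J^+)$.

\begin{lemma}\label{lem:key}
We have $[\xi_{i,r},J_v^+]\subset J^+_vU^0$ and $[F_{i,r},J^+_v]\subset J^+_{v-e_i}U^0$.
\end{lemma}
\begin{proof}
Let $u\in J_v^+$, and let $g$ be $\xi_{i,r}$ or $F_{i,r}$. By \eqref{eq:straighten}, $[g,u]=\sum_\mu u_\mu\xi^\mu$, where the $\xi^\mu$ are distinct monomials and the $u_\mu\in U^+$ have the asserted degree. As $u$ acts by zero on $M$, so does $[g,u]$. Applying it to $\vac$ gives $\sum_\mu\bar u_\mu\otimes\xi^\mu=0$. The monomials form a basis of the direct summand $\SH^0$ of $B^-$, so every $\bar u_\mu$ vanishes.
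\end{proof}

We now define $D=U/(J^+,J^-)$. Lemma~\ref{lem:key} gives $UJ^+\subset J^+U$, and applying $\omega$ gives $J^-U\subset UJ^-$. Since $J^-$ kills $\vac$, it kills $U\vac$. So does $J^+$, and hence $D$ acts on $U\vac$.

The multiplication map $\SH^+\otimes\SH^0\otimes\SH^-\to D$ is surjective by \eqref{eq:straighten}. Followed by the action on $\vac$, it becomes the natural map $\SH^+\otimes B^-\to\calS(\zeta)\otimes B^-$. This is injective, because $B^-$ is torsion-free and hence flat over $\kk$. The products in $B^\pm$ are determined by those in $\SH^\pm$, $\SH^0$ and by (Y2), so $B^\pm$ are subalgebras of $D$. Thus (D1) and (D2) hold. Any other algebra with these properties receives a homomorphism from $D$, which is bijective by (D1).\qed

\subsection{The comultiplication of the double}
Let $s$ be a spectral parameter, and consider the formulas
\begin{equation}\label{eq:Drinfeld}
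\begin{aligned}
\Delta_sH_i(z)&=H_i(z-s)\otimes H_i(z),\\
\Delta_sE_i[\varphi]&=E_i[\varphi(x+s)]\otimes1+H_i(x-s)\otimes E_i[\varphi(x)],\\
\Delta_sF_i[\psi]&=F_i[\psi(y+s)]\otimes H_i(y+s)+1\otimes F_i[\psi(y)].
\end{aligned}
\end{equation}
The first is expanded in $z^{-1}$. In the others, $H_i$ is expanded in $s^{-1}$, and the resulting powers of $x$ or $y$ are moved inside the bracket.

\begin{prop}\label{prop:coprodD}
These formulas define a homomorphism $\Delta_s:D\to(D\otimes D)(\!(s^{-1})\!)$. It is the expansion of $\Delta$ on $B^+$, and of the opposite comultiplication on $B^-$.
\end{prop}
\begin{proof}
Let $(s_1,s_2)$ be $(s,0)$ or $(0,s)$. In $\calS_2$, translate the variables of the $a$-th factor by $s_a$, and replace $H^{(a)}(w)$ by $H^{(a)}(w-s_a)$. Then expand at infinity, first in the auxiliary variables and then in $s$. This respects \eqref{eq:product}, because $\zeta$ depends only on differences. So Theorem~\ref{thm:coprod} gives a homomorphism defined on $B^+$. The torsion-free algebra $B^+\otimes B^+$ embeds in the algebra of coefficients, and by \eqref{eq:Deltagen} the homomorphism takes values in $(B^+\otimes B^+)(\!(s^{-1})\!)$. The choice $(s,0)$ gives \eqref{eq:Drinfeld} on $B^+$. The choice $(0,s)$ gives it on $B^-$, after passing to opposite algebras and exchanging the factors.

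It remains to check (D2). Of the four commutators in $[\Delta_sE_i[\varphi],\Delta_sF_j[\psi]]$, that of $E_i\otimes1$ with $1\otimes F_j$ is zero. So is that of $H_i\otimes E_i$ with $F_j\otimes H_j$: moving $H_i$ and $H_j$ to the right by \eqref{eq:conj} produces $\Phi(x-s|y)^{-1}$ in one product and $\Phi(y+s|x)$ in the other, and these are equal. The remaining two vanish unless $i=j$. In that case write $H_i(z)=\sum_{a\geq0} h_az^{-a}$ and $g_{ab}(z)=\varphi(z)\psi(z)(z-s)^{-a}z^{-b}$. By (D2), their sum is
\[\hbar^{-1}\sum_{a,b}h_a\otimes h_b\,\big(\operatorname{res}_{z=s}g_{ab}+\operatorname{res}_{z=0}g_{ab}\big).\]
By the residue theorem, this is $\hbar^{-1}\Res\varphi(z)\psi(z)H_i(z-s)\otimes H_i(z)$, as required.
\end{proof}

This is the bialgebra structure of the double, namely the unique one for which $B^\pm$ are sub-bialgebras. Its counit kills all $E_{i,r}$, $F_{i,r}$ and $\xi_{i,r}$.

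\section{The Yangian as the reduced double}\label{sec:Yangian}
In this section, we prove Theorem~\ref{thm:B}.

\subsection{The Yangian}
In the presentation of Drinfeld \cite{Dr}, the Yangian $Y=Y_\hbar(\fg_Q)$ is the quotient of $U$ by the following relations.
\begin{itemize}
\item[(Y4)] $[x^\pm_{i,r+1},x^\pm_{j,p}]-[x^\pm_{i,r},x^\pm_{j,p+1}]=\pm d_{ij}\{x^\pm_{i,r},x^\pm_{j,p}\}$.
\item[(Y5)] $\sum_{\sigma\in\mathfrak S_m}\ad(x^\pm_{i,r_{\sigma(1)}})\cdots\ad(x^\pm_{i,r_{\sigma(m)}})\,x^\pm_{j,p}=0$, for $i\ne j$ and $m=1-c_{ij}$.
\end{itemize}
The anti-involution $\omega$ descends to $Y$. The Drinfeld comultiplication of $Y$ is given on generators by \eqref{eq:Drinfeld}. Indeed, taking $\varphi(x)=\psi(x)=\hbar/(u-x)$ gives the formulas of \cite[\S~4.5]{GTL} and \cite[\S~3]{GTLW}, with the contour integrals evaluated.

\subsection{The epimorphism}
\begin{prop}\label{prop:relations}
The relations \textup{(Y4)} and \textup{(Y5)} hold in $D$.
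\end{prop}
\begin{proof}
Because of $\omega$, it suffices to treat $\SH^+$. By \eqref{eq:word}, relation (Y4) follows from
\[(x-y-d_{ij})\,\zeta(x|y)=(x-y+d_{ij})\,\zeta(y|x).\]
Let $x_1,x_2,\dots$ have colour $i$, let $y$ have colour $j\ne i$, and put $c=c_{ij}$. By \eqref{eq:word} again, the left side of (Y5) is the function $\ad(E_{i,0})^mE_{j,0}$ multiplied by the symmetric polynomial $y^p\sum_\sigma\prod_ax_a^{r_{\sigma(a)}}$. We claim that
\begin{equation}\label{eq:serre}
\ad(E_{i,0})^nE_{j,0}=\frac{\hbar^n\,n!\;c(c+1)\cdots(c+n-1)}{(x_1-y)\cdots(x_n-y)},
\end{equation}
which vanishes for $n=1-c$.

Put $P_n=\prod_{a\le n}(x_a-y)^{-1}$. The definition of $\star$ gives $[E_{i,0},P_{n-1}]=\big(N(\hbar)-N(-\hbar)\big)P_n$, where
\[N(\hbar)=\sum_{a=1}^n\Big(x_a-y+\frac{c\hbar}2\Big)\prod_{b\ne a}\Big(1+\frac{\hbar}{x_a-x_b}\Big).\]
The function $N$ is symmetric in the $x_a$ and has at most simple poles on the diagonals, so it is a polynomial. It is homogeneous of degree one in $(x,y,\hbar)$, and hence linear. Its coefficient of $\hbar$ is
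\[\frac{nc}2+\sum_{a\ne b}\frac{x_a-y}{x_a-x_b}=\frac{nc}{2}+\binom n2.\]
Therefore $[E_{i,0},P_{n-1}]=\hbar\,n(c+n-1)P_n$, and \eqref{eq:serre} follows by induction.
\end{proof}

Thus $U\to D$ factors through an epimorphism $\pi:Y\to D$. It respects the comultiplications and counits, because on both sides these are homomorphisms given by the same formulas on generators. This proves the first assertion of Theorem~\ref{thm:B}.

\subsection{Injectivity in finite type}
Let $Y^+$ be the image of $U^+$ in $Y$.

\begin{lemma}\label{lem:nilpotent}
The derivation $\ad(E_{i,0})$ of $Y^+$ is locally nilpotent.
\end{lemma}
\begin{proof}
By the Leibniz rule, the elements killed by a power of $\ad(E_{i,0})$ form a subalgebra. By (Y5), it contains $E_{j,p}$ for $j\ne i$. Summing (Y4) with $j=i$ over $r+p=n-1$ gives
\[[E_{i,n},E_{i,0}]=\hbar\sum_{r+p=n-1}E_{i,r}E_{i,p}.\]
By induction on $n$, the subalgebra contains every $E_{i,n}$ as well.
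\end{proof}

\begin{theorem}\label{thm:inj}
If the matrix $(c_{ij})$ is positive definite, then $\pi$ is an isomorphism.
\end{theorem}
\begin{proof}
The kernel of $\pi$ is generated by the images of $J^+$ and $\omega(J^+)$. So we must show that $J^+$ has zero image in $Y$. Suppose not, and choose a non-zero element $u$ in the image of $J_v^+$, with $\sum_iv^i$ as small as possible. Then $v\ne0$.

Fix $i\in I$, and put $e=\ad(E_{i,0})$, $f=\ad(F_{i,0})$ and $n_i=\sum_jc_{ij}v^j$. By minimality, $J^+_{v-e_i}$ has zero image in $Y$, so Lemma~\ref{lem:key} gives $fu=0$. The operator $[e,f]=\ad(\xi_{i,0})$ multiplies $e^ku$ by $n_i+2k$. Hence, by induction on $k$,
\[fe^ku=-k(n_i+k-1)\,e^{k-1}u.\]
By Lemma~\ref{lem:nilpotent}, there is a least $k\ge1$ with $e^ku=0$. For this $k$ we get $n_i=1-k\le0$. As $i$ was arbitrary,
\[\sum_{i,j}c_{ij}v^iv^j=\sum_iv^in_i\le0,\]
which contradicts positive definiteness.
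\end{proof}

A quiver is of finite type exactly when its Cartan matrix is positive definite. The proof of Theorem~\ref{thm:B} is complete.

\begin{remark}
The argument uses no information about the size of $Y$. In particular, the triangular decomposition of the ADE Yangians and their flatness over $\C[\hbar]$ are consequences of Theorems~\ref{thm:double} and~\ref{thm:inj}. For any $Q$ without edge-loops, the same proof shows that a lowest degree $v$ of the kernel of $Y^+\to\SH^+$ satisfies $\sum_jc_{ij}v^j\le0$ for all $i$. It does not decide whether such degrees occur; for affine quivers see \cite{YZ3}.
\end{remark}

\end{document}
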